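\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
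\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}

\title[Hasse norm principle]{Hasse norm principle for extensions of square-free degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the obstruction to the Hasse norm principle for every separable extension of global fields of square-free degree, with no hypothesis on the Galois closure. The obstruction group is always cyclic, and we describe the Galois groups and decomposition groups for which a given prime divides its order. We also determine the unramified Brauer group of the norm one torus and its defect of weak approximation.
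\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/k$ be a finite separable extension of global fields. An element of $k^{\times}$ that is a norm from $K$ at every place need not be a global norm. The failure is measured by the \emph{knot group}
\[
\Sha(K/k):=\bigl(k^{\times}\cap \N_{K/k}(\mathbb{A}_{K}^{\times})\bigr)/\N_{K/k}(K^{\times}),
\]
and the \emph{Hasse norm principle} for $K/k$ asserts that this group is trivial. Hasse (\cite{Has}) proved the principle for cyclic extensions, and Tate (\cite{Tat}) computed $\Sha(K/k)$ for Galois extensions. For arbitrary extensions, Oki (\cite[Question 1.1]{Oki3}) formulates the basic problem as follows.

\begin{qst}\label{qst}
Given $d$, which extensions of degree $d$ satisfy the Hasse norm principle?
\end{qst}

Complete answers are known when
\begin{itemize}
\item $d$ is a prime (\cite{Bar});
\item $d\leq 15$ (\cite{Kun}, \cite{DP}, \cite{HKY1}, \cite{HKY2}); or
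\item $d$ is the square of a prime (\cite{Kun}, \cite{Oki3}).
\end{itemize}
These degrees have density zero. For square-free $d$, the closest earlier work is again due to Oki (\cite{Oki1}, \cite[Theorem 1.1]{Oki2}). He determined the $p$-part of $\Sha(K/k)$ when $p^{2}\nmid d$ and the Galois group of the Galois closure has a \emph{normal} $p$-Sylow subgroup. Examples of other kinds were found in degrees $30$, $70$, $210$ (\cite{MN}) and $110$ (\cite{HKY3}).

We answer Question \ref{qst} for all square-free $d$, a set of density $6/\pi^{2}$.

To state the answer, let $G$ be a finite group, $H$ a subgroup of square-free index, and $p$ a prime divisor of $(G:H)$. Choose $p$-Sylow subgroups $R$ of $H$ and $P$ of $G$ with $R\leq P$. Put $P^{*}:=\Hom(P,\Fp)$, and regard $G^{*}:=\Hom(G,\Fp)$ as a subspace of $P^{*}$. Since $(P:R)=p$, we can fix
\[
\chi\in P^{*}\quad\text{with}\quad \Ker\chi=R.
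\]
A function on a subset of $G$ is \emph{stable} if it takes equal values at $G$-conjugate elements. Put
\[
\sS:=\{\lambda\in P^{*}\mid \lambda|_{R}\text{ is stable}\}.
\]
A subgroup $P_{0}$ of $P$ is \emph{strongly closed in $G$} if none of its elements is $G$-conjugate to an element of $P\setminus P_{0}$. Finally, let $O$ be the largest normal subgroup of $G$ with $P\cap O\leq R$. We call $(G/O,HO/O)$ the \emph{reduction of $(G,H)$ at $p$}, and say that $(G,H)$ is \emph{reduced} if $O=1$.

\begin{dfn}\label{dfn:type}
We distinguish three types of reduced pairs. Each comes with an element $\lambda\in\sS$.

\smallskip\noindent
\textbf{Type A.} The group $R$ contains a strongly closed subgroup $P_{0}$ with $P/P_{0}\cong (C_{p})^{2}$. No non-trivial element of $P/P_{0}$ is fixed by $N_{G}(P)$, and $N_{G}(P)\cap N_{G}(R)$ acts trivially on $R/P_{0}$. Take any $\lambda\in (P/P_{0})^{*}\setminus\Fp\chi$.

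\smallskip\noindent
\textbf{Type B.} We have $p=2$, and one of the following holds, where $T$ denotes the non-abelian simple normal subgroup of $G$.
\begin{itemize}
\item[(B1)] $H$ fixes a point in one of these actions:
\begin{itemize}
\item $\PSL_{2}(q)\leq G\leq \mathrm{P\Sigma L}_{2}(q)$ with $q\equiv 1\bmod 8$, on the projective line;
\item $\PSU_{3}(q)\leq G\leq \mathrm{P\Gamma U}_{3}(q)$ with $q\equiv 1\bmod 4$, on the isotropic points;
\item $\fA_{n}\leq G\leq \fS_{n}$ with $n\in\{18,19\}$, on unordered pairs of disjoint $9$-subsets.
\end{itemize}
\item[(B2)] $H\cap T$ contains a $2$-element of the largest order occurring in $T$, and $G$ is one of
\begin{itemize}
\item $\fA_{7}$, $\fS_{7}$, $M_{11}$, $M_{11}\times C_{2}$;
\item $\PSL_{2}(q)$, for a prime $q\equiv\pm1\bmod 8$;
\item $\PSL_{3}(q)$, $\PGL_{3}(q)$, for an odd prime $q$;
\item $\PSL_{3}(q)\times C_{2}$, $\PGL_{3}(q)\times C_{2}$, for a prime $q\equiv3\bmod4$.
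\end{itemize}
\end{itemize}
Take any $\lambda\in\sS$ that is non-zero on $R\cap T$. Such characters are written down in the proof of Proposition \ref{prop:B}.

\smallskip\noindent
\textbf{Type C.} There are a decomposition $\chi=\alpha+\beta$ in $P^{*}$ and an almost simple quotient $\ov G$ of $G$, with socle $T$, that satisfy the conditions below. Here $\ov P$ is the image of $P$, and $M\leq G$ is the preimage of $N_{\ov G}(Z(\ov P\cap T))$.
\begin{itemize}
\item[(C1)] If $p>2$, then there is a prime $q$ such that either $\PSL_{2}(q)\leq\ov G\leq\PGL_{2}(q)$ and $p\mid q^{2}-1$, or $\PSL_{3}(q)\leq\ov G\leq\PGL_{3}(q)$ and $p\mid q+1$. If $p=2$, then either $T\in\{\SL_{2}(2^{f}),\Sz(2^{f})\}$, or $\PSL_{3}(q)\leq\ov G\leq\PGL_{3}(q)$ for a prime $q\equiv3\bmod4$.
\item[(C2)] $\alpha$ factors through $\ov P$, is non-zero on $\ov P\cap T$, and vanishes on $P\cap P^{x}$ for all $x\notin M$.
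\item[(C3)] $\Ker\beta$ is strongly closed in $M$, and $\beta\notin G^{*}$. If $p>2$, no element of $N_{G}(P)$ carries $\chi$ to $-\chi$.
\end{itemize}
Take $\lambda=\alpha$.
\end{dfn}

Let $\Omega$ be the set of $g\in P\setminus R$ that have a conjugate $g'\in R$. For $\lambda\in\sS$, define the \emph{colour} of $g\in\Omega$ by
\[
c(g):=\bigl(\lambda(g')-\lambda(g)\bigr)/\chi(g)\in\Fp.
\]

\begin{thm}\label{mth1}
Let $K/k$ be a separable extension of global fields of square-free degree $d$, with Galois closure $\widetilde K/k$. Then $\Sha(K/k)$ is cyclic of order dividing $d$. For a prime $p\mid d$, let $(G,H)$ be the reduction of $(\Gal(\widetilde K/k),\Gal(\widetilde K/K))$ at $p$.
\begin{enumerate}
\item If $\Sha(K/k)[p^{\infty}]\neq1$, then $(G,H)$ has type A, B or C.
\item If $(G,H)$ has type A, B or C, then
\[
\Sha(K/k)[p^{\infty}]\cong
\begin{cases}
1&\text{if $c|_{D\cap\Omega}$ is non-constant for some decomposition group $D$;}\\
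\Z/p&\text{otherwise.}
\end{cases}
\]
Here $D$ runs over the images in $G$ of the decomposition groups at all places of $\widetilde K$. In type A, the condition on $D$ means that $D\cap P$ maps onto $P/P_{0}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{mcor}
If $d$ is odd, then \textup{(i)} holds with type A alone. The same is true if $\widetilde K/k$ is solvable, and in that case $P_{0}=1$ and $P$ is normal in $G$.
\end{cor}

When $P$ is normal, type A is exactly the criterion of \cite[Theorem 1.1]{Oki2}. Thus that criterion, applied to suitable subfields, accounts for all solvable extensions of square-free degree. Types B and C show what has to be added in general.

\begin{ex}
\begin{enumerate}
\item In degree $10$, the groups $\fA_{6}$ and $\fS_{6}$ found in \cite{HKY1} have type (B1) with $q=9$. The other examples there of degree $6$, $10$, $14$ or $15$ have type A. The examples $\fA_{7}$ in \cite{MN} and $M_{11}$ in \cite{HKY3} have type (B2).
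\item The last case of (B1) occurs in the degrees $24310=2\cdot5\cdot11\cdot13\cdot17$ and $19\cdot 24310$.
\item Let $N\leq\F_{2}^{5}$ be the subspace of vectors with sum zero. Put $G=N\rtimes\fA_{5}$ and $P=N\rtimes V_{4}$, where $V_{4}$ fixes the fifth letter. Take a non-zero $\alpha\in V_{4}^{*}$, and let $\beta$ be the fifth coordinate. Then $H=\Ker(\alpha+\beta)$ gives type C in degree $30$. The same construction for $\PSL_{3}(2)$ acting on $\F_{3}^{7}$, with $\fA_{4}$ in place of $V_{4}$, gives type C for $p=3$ in degree $42$.
\end{enumerate}
\end{ex}

Let $T_{K/k}$ be the norm one torus of $K/k$, let $X$ be a smooth compactification of it, and put $\ov X:=X\otimes_{k}k^{\mathrm{sep}}$. For a global field $k$, let $A_{k}(T_{K/k})$ be the quotient of $\prod_{v}T_{K/k}(k_{v})$ by the closure of $T_{K/k}(k)$.

\begin{thm}\label{mth2}
Let $K/k$ be a separable extension of square-free degree $d$ of an arbitrary field. Then $H^{1}(k,\Pic(\ov X))\cong\Br(X)/\Br(k)$ is cyclic. Its order $e$ is the product of the primes $p\mid d$ at which the reduction has type A, B or C. If $k$ is a global field, then $A_{k}(T_{K/k})$ is cyclic of order $e/\#\Sha(K/k)$.
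\end{thm}

We now outline the proof. The $p$-part of $H^{1}(k,\Pic(\ov X))$ is identified with
\[
\cB(G):=\sS/(\Fp\chi+G^{*}).
\]
This is a form of the first obstruction of Drakokhrust and Platonov (\cite{DP}). That only a Sylow subgroup of $H$ matters was shown by Macedo and Newton (\cite{MN}).

Each $\lambda\in\sS$ defines an affine line $\lambda+\Fp\chi$, and stability implies that any two conjugates of this line meet. Lines that meet in pairs are concurrent or coplanar. This observation replaces the computation of Bayer-Fluckiger, Lee and Parimala (\cite{BLP}) used in \cite{Oki2}, and it needs no normality. We then study $\lambda$ on a suitable product $N$ of minimal normal subgroups.

\smallskip
\textbf{Case 1: $\lambda$ cannot be modified so as to vanish on $P\cap N$.}
If $P\cap N$ is abelian, the lines are coplanar, and we obtain type A. Otherwise a simple factor of $N$ carries a non-trivial class, and we obtain type B. The first two actions in (B1) are those of the Paley and unitary two-graphs (\cite{Tay}).

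\smallskip
\textbf{Case 2: $\lambda$ vanishes on $P\cap N$.}
Up to an element of $G^{*}$, the character $\lambda$ then vanishes on every $p$-element with two fixed points in a certain primitive action of $G/N$. This resembles the situation of the Frobenius--Wielandt theorem (\cite{Wie}). We classify these actions and obtain type C.

\smallskip
Both cases depend on the classification of finite simple groups, through the theorems of Li--Seress (\cite{LS}) and Flores--Foote (\cite{FF}).

\begin{oftp}
Section \ref{sec:sf} collects what we need on subgroups of square-free index. Section \ref{sec:ch} relates Chevalley modules to stable characters and treats type A. Section \ref{sec:simple} deals with simple groups, and Section \ref{sec:gen} with arbitrary groups. The main theorems are deduced in Section \ref{sec:app}.
\end{oftp}

\begin{nota}
\leavevmode
\begin{itemize}
\item From now on, \emph{simple} means non-abelian simple. Standard facts on simple groups are taken from \cite{GLS} and \cite{ATLAS}. For the theorems of Burnside, Dickson and Gasch\"utz, see \cite{Hup}.
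\item We write $g^{x}:=x^{-1}gx$, and $f_{x}(g):=f(g^{x})$ for a function $f$. An element is \emph{real} if it is conjugate to its inverse.
\item We put $G^{\vee}:=\Hom(G,\Q/\Z)$ and write $\Phi(P)$ for the Frattini subgroup.
\end{itemize}
\end{nota}

\section{Transitive groups of square-free degree}\label{sec:sf}

\begin{lem}\label{lem:proj}
Let $H\leq G$ have square-free index, and let $N$ be subnormal in $G$. Then $(N:H\cap N)$ is square-free. Suppose that $N=T_{1}\times\dots\times T_{s}\times N'$ with each $T_{i}$ simple, and let $H_{i}\leq T_{i}$ be the projection of $H\cap N$. Then the indices $(T_{i}:H_{i})$ are pairwise coprime, and $H\cap T_{i}$ is a non-trivial normal subgroup of $H_{i}$. In particular, $H_{i}=T_{i}$ only if $T_{i}\leq H$.
\end{lem}

\begin{proof}
The product of the $(T_{i}:H_{i})$ divides $(N:H\cap N)$, which divides $(G:H)$. Moreover, $(T_{i}:H\cap T_{i})$ is square-free, whereas $4\mid\#T_{i}$.
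\end{proof}

We use the following coarse form of the classification of Li and Seress. A \emph{bisection} of a set is a partition into two parts of equal size.

\begin{thm}[{\cite[Theorem 1]{LS}; see also \cite{ATLAS} for (iii)}]\label{thm:LS}
A primitive group $G$ of square-free degree is affine of prime degree or almost simple. In the latter case, let $T$ be the socle and $M$ a point stabilizer.
\begin{enumerate}
\item If $T$ is of Lie type, not of type $A_{1}$ and not $\Sp_{4}(2)'$, then $M\cap T$ is parabolic.
\item If $T=\fA_{n}$ with $n\geq9$, then $M$ is the stabilizer of a subset, or $n=2a$ with $a\in\{6,9,10,12,36\}$ and $M$ is the stabilizer of a bisection.
\item If $G$ is $\fA_{7}$ or a sporadic simple group, then $M$ and its index are as follows.
\end{enumerate}
{\small\[
\begin{array}{c|l}
\fA_{7}&\fA_{6}\ (7),\ \ \PSL_{3}(2)\ (15),\ \ \fS_{5}\ (21),\ \ (\fA_{4}\times3){:}2\ (35)\\
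M_{11}&M_{10}\ (11),\ \ M_{9}{:}2\ (55),\ \ \fS_{5}\ (66),\ \ \GL_{2}(3)\ (165)\\
M_{12}&M_{10}{:}2\ (66)\\
M_{22}&\PSL_{3}(4)\ (22),\ \ 2^{4}{:}\fA_{6}\ (77),\ \ 2^{4}{:}\fS_{5}\ (231),\ \ 2^{3}{:}\PSL_{3}(2)\ (330)\\
M_{23}&M_{22}\ (23),\ \ \PSL_{3}(4){:}2\ (253),\ \ 2^{4}{:}\fA_{7}\ (253),\ \ \fA_{8}\ (506),\ \ 2^{4}{:}(3\times\fA_{5}){:}2\ (1771)\\
M_{24}&2^{4}{:}\fA_{8}\ (759),\ \ 2^{6}{:}3.\fS_{6}\ (1771),\ \ 2^{6}{:}(\PSL_{3}(2)\times\fS_{3})\ (3795)\\
J_{1}&\PSL_{2}(11)\ (266),\ \ 2^{3}{:}7{:}3\ (1045),\ \ 2\times\fA_{5}\ (1463),\ \ \fS_{3}\times 5{:}2\ (2926)
\end{array}
\]}
\end{thm}

For $T$ of Lie type over $\F_{q}$, we denote the characteristic by $r$, a Cartan subgroup by $S$, its $p$-Sylow subgroup by $S_{p}$, and the root subgroups by $X_{\gamma}$. The rank and the Weyl group $W$ are those of the $BN$-pair. If $\Pi$ is a parabolic subgroup with Levi complement $L$, then $O^{r'}(L)$ is a central product of groups of Lie type, the \emph{factors} of $\Pi$. We call a factor \emph{large} if it is quasisimple and not of type $A_{1}$.

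The indices of the maximal parabolic subgroups show that the following simple groups have no proper subgroup of square-free index:
\begin{equation}\label{eq:none}
\begin{gathered}
D_{4}(q),\ \ {}^{2}G_{2}(q)',\ \ \Sp_{6}(2),\ \ F_{4}(2),\ \ \PSU_{3}(3),\ \text{ and all groups of rank $2$}\\
\text{with $q\leq3$ other than }\PSL_{3}(2),\ \PSL_{3}(3),\ \Sp_{4}(2)',\ \PSU_{5}(2).
\end{gathered}
\end{equation}
For $D_{4}(q)$ each index is divisible by $(q+1)^{2}$ or $(q^{2}+1)^{2}$, and for the others by $4$ or $9$.

\begin{lem}\label{lem:levi}
Let $T$ be as in Theorem \ref{thm:LS} \textup{(i)}, and let $H\leq\Inndiag(T)$ with $(T:H\cap T)$ square-free. Let $\Pi$ be minimal among the parabolic subgroups of $T$ normalized by $H$. Then $(H\cap T)O_{r}(\Pi)$ contains every large factor of $\Pi$.
\end{lem}

\begin{proof}
Let $T_{1}$ be the simple quotient of a large factor. The group $H$ induces inner-diagonal automorphisms of $T_{1}$, and it normalizes no proper parabolic subgroup of $T_{1}$. It does normalize the subgroup $H_{1}\leq T_{1}$ cut out by $(H\cap T)O_{r}(\Pi)$, which has square-free index. By Theorem \ref{thm:LS} (i), the image of $H$ in $\Aut(T_{1})$ contains $T_{1}$. Hence $H_{1}$ is normal in $T_{1}$, and so $H_{1}=T_{1}$.
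\end{proof}

\begin{lem}\label{lem:dickson}
Let $q$ be a power of $r$ with $q\neq r$. Suppose that $H\leq\PGL_{2}(q)$ fixes no point of the projective line and meets $\PSL_{2}(q)$ in a proper subgroup of square-free index. Then $q=r^{2}$, $H\leq\PSL_{2}(q)$, and $H$ is $\PSL_{2}(r)$, $\PGL_{2}(r)$, $\fA_{5}$ with $q=9$, or $5{:}2$ with $q=4$.
\end{lem}

\begin{proof}
Since $q/r$ divides $\#H$, this is read off from Dickson's list of subgroups.
\end{proof}

\begin{lem}\label{lem:alt}
Let $n\geq9$, and let $H\leq\fA_{n}$ have square-free index and orbits $\Delta_{i}$ of lengths $m_{1}\geq m_{2}\geq\cdots$.
\begin{enumerate}
\item If $m_{i}\geq9$, then either $\fA(\Delta_{i})\leq H$, or $m_{i}=2a$ with $a$ as in Theorem \ref{thm:LS} \textup{(ii)}, and $H$ preserves a bisection of $\Delta_{i}$ and contains $\fA_{a}\times\fA_{a}$. In the second case the number of bisections is even.
\item If $n!/\prod m_{i}!$ is odd, then $m_{1}\geq 8$ and $n\leq 2m_{1}-1$, where equality in the latter forces $m_{1}$ to be even. Moreover, the conclusion of \textup{(i)} holds for $i=1$.
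\end{enumerate}
\end{lem}

\begin{proof}
(i): Apply Theorem \ref{thm:LS} (ii) to the group induced on $\Delta_{i}$, and use Lemma \ref{lem:proj}. In the second case the two projections to $\fA_{a}$ have equal and coprime indices, so both are onto. The number $\frac12\binom{2a}{a}$ is even because $a$ is not a power of $2$.

(ii): The binary expansions of the $m_{i}$ are disjoint, so $m_{1}$ contains the leading digit of $n$. This gives the numerical assertions. If $m_{1}=8$ and $\fA(\Delta_{1})\not\leq H$, then $15\binom n8$ or $35\binom n8$ divides $(\fA_{n}:H)$, since $\fA_{8}\cong\SL_{4}(2)$. For $9\leq n\leq15$ neither number is square-free.
\end{proof}

\begin{lem}\label{lem:coprime}
Let $H_{1},H_{2}$ be proper non-simple subgroups of a simple group $T$. Suppose that their indices are square-free, coprime, and prime to $p$. Then the $p$-Sylow subgroups of $T$ are cyclic.
\end{lem}

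\begin{proof}
We have $T=H_{1}H_{2}$. If $T=\PSL_{2}(q)$, one index is prime to $r$, and hence divisible by $q+1$. The other is then divisible by $r$. So $p\nmid r(q+1)$, and the assertion follows.

No other $T$ is possible. A group of Lie type is not a product of two proper parabolic subgroups. For $n\geq9$, the only factorization of $\fA_{n}$ by the subgroups in Theorem \ref{thm:LS} (ii) involves a bisection and a point, but $2a$ is not square-free. For $\fA_{7}$, one of the $H_{i}$ would be $\fA_{6}$. For each sporadic group, the indices in the table have a common prime factor.
\end{proof}

\begin{lem}\label{lem:out}
Let $T$ be a simple group with a proper subgroup of square-free index. Then $\Out(T)$ has a normal $p$-complement, unless $T$ is of Lie type and $p$ is an odd divisor of $(\Inndiag(T):T)$. In that case $\Inndiag(T)/T$ is cyclic, $\Aut(T)/\Inndiag(T)$ is abelian, and the $p$-Sylow subgroups of $T$ are not cyclic.
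\end{lem}

\begin{proof}
Since $T\neq D_{4}(q)$, this follows from the structure of $\Out(T)$; see \cite[\S2.5]{GLS}.
\end{proof}

\begin{lem}\label{lem:span}
Let $T$ be untwisted of type $A$, $D$ or $E$, and let $p$ be an odd divisor of $q-1$. Then $W$ fixes no non-zero element of $S_{p}^{*}$. If the rank is at least $3$, every non-zero $W$-submodule of $S_{p}^{*}$ has dimension at least $3$.
\end{lem}

\begin{proof}
The group $S$ is generated by the images of the coroots, and each of these is inverted by a reflection. In rank at least $3$, every coroot lies in a subsystem of type $A_{3}$, whose lattice modulo $p$ is an irreducible $\fS_{4}$-module of dimension $3$.
\end{proof}

Besides Alperin's fusion theorem, we need two results on strongly closed subgroups.

\begin{thm}\label{thm:sc}
\begin{enumerate}
\item \textup{(Glauberman; \cite[Corollary I.4.7]{AKO})} If $Q\leq P$ is abelian and strongly closed in $G$, then $G$-conjugate elements of $P$ are conjugate in $N_{G}(Q)$.
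\item \textup{(\cite{FF}; see \cite[Theorem II.12.12]{AKO})} A non-cyclic $p$-Sylow subgroup of a simple group has no strongly closed subgroup of index $p$.
\end{enumerate}
\end{thm}

\section{Chevalley modules and stable characters}\label{sec:ch}

In this section $(G:H)$ need not be square-free. We only assume that $(P:R)=p$. The $p$-Sylow subgroups containing $R$ are conjugate under $N_{G}(R)$, so we are free to use any of them as $P$.

\subsection{Reduction to characters}

For a homomorphism $f$ from $P$ to an abelian $p$-group, let $\tau(f)=\tau_{G}(f):=(G:P)^{-1}\Cor_{P}^{G}(f)$. Then $\tau$ is a projection of $P^{*}$ onto $G^{*}$, and $\tau(f_{t})=\tau(f)$ for $t\in N_{G}(P)$.

\begin{lem}\label{lem:transfer}
Let $\Sigma$ be a set of $p$-elements of $G$, closed under conjugation and powers. If $f$ is stable on $\Sigma\cap P$, then $\tau(f)=f$ on $\Sigma\cap P$.
\end{lem}

\begin{proof}
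The transfer formula reads $\Cor(f)(g)=\sum_{i}f((g^{n_{i}})^{x_{i}})$, where $\sum_{i}n_{i}=(G:P)$.
\end{proof}

In particular, a stable character of $P$ extends to $G$. Likewise, for $\lambda\in\sS$, the character $\lambda|_{R}$ extends to a stable character of any subgroup that has $R$ as a Sylow subgroup. We denote this extension by $\lambda$ as well.

The \emph{Chevalley module} $J_{G/H}$ is the quotient of the lattice of functions $G/H\to\Z$ by the constants. Let $\cD$ be a set of subgroups of $G$ that is closed under conjugation and contains all cyclic subgroups. Put
\[
\Sha^{2}_{\cD}(G,J_{G/H}):=\Ker\Bigl(H^{2}(G,J_{G/H})\to\bigoplus_{D\in\cD}H^{2}(D,J_{G/H})\Bigr),
\]
and write $\Sha^{2}_{\omega}$ when $\cD$ consists of the cyclic subgroups. The group $\Sha^{2}_{\omega}(G,J_{G/H})$ is killed by $(G:H)$, and it vanishes if $(G:H)$ is prime (\cite{Bar}; see \cite[\S3]{Oki3}).

\begin{prop}\label{prop:coh}
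There is an isomorphism $\Sha^{2}_{\omega}(G,J_{G/H})[p^{\infty}]\cong\cB(G)$. The class of $\lambda\in\sS$ lies in $\Sha^{2}_{\cD}(G,J_{G/H})$ if and only if its colour is constant on $D\cap\Omega$ for every $D\in\cD$. The class is zero if and only if its colour is constant on $\Omega$.
\end{prop}

\begin{proof}
Restricting functions to the orbit $P/R$ gives a map of $P$-lattices $J_{G/H}\to J_{P/R}$, compatible with the connecting maps to $H^{3}(P,\Z)$. Since $\Sha^{2}_{\omega}(P,J_{P/R})=0$, the $p$-part of $\Sha^{2}_{\omega}(G,J_{G/H})$ maps to zero in $H^{3}(G,\Z)$. Hence it lies in the cokernel of $G^{\vee}\to H^{\vee}$.

By Mackey's formula, the class of $f\in H^{\vee}$ restricts to zero on $D$ if and only if there is $\psi\in D^{\vee}$ with
\begin{equation}\label{eq:mackey}
\psi(g)=f(g^{x})\quad\text{whenever $g\in D$ and $g^{x}\in H$.}
\end{equation}
For $f$ of $p$-power order, we may replace $D$ by a $p$-Sylow subgroup. In a cyclic $p$-group, the elements conjugate into $H$ form a subgroup. So \eqref{eq:mackey} can be solved for all cyclic $D$ exactly when $f$ is stable.

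Such $f$ correspond to the stable characters of $R$. A stable character of $R$ is $P$-invariant, and hence extends to some $f'\in P^{\vee}$. Now $pf'$ is stable on $P$, because $p$-th powers lie in $R$. By Lemma \ref{lem:transfer}, $f'-\tau(f')$ is killed by $p$. This gives the isomorphism.

Finally, for $D\leq P$ and $f=\lambda$, a solution of \eqref{eq:mackey} must have the form $\lambda+a\chi$. This is a solution exactly when $c=a$ on $D\cap\Omega$. The last assertion is the case $D=P$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $O$ be normal in $G$ with $P\cap O\leq R$. Then inflation gives $\cB(G/O)\cong\cB(G)$. The set $\Omega$ is the preimage in $P$ of the corresponding set for $G/O$, and inflation preserves colours.
\end{lem}

\begin{proof}
For $\lambda\in\sS$, the character $\lambda-\tau(\lambda)$ vanishes on $P\cap O$. By Sylow's theorem in $\langle g'\rangle O$, two elements $g,g'\in P$ are conjugate modulo $O$ if and only if $g$ is conjugate to an element of $g'(P\cap O)$. All assertions follow.
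\end{proof}

\subsection{Concurrent and coplanar lines}

Let $\lambda\in\sS$, and let $E\leq P$ with $E\not\leq R$. For $x\in G$ with $E^{x}\leq P$, put $\ell_{x}:=\lambda_{x}+\Fp\chi_{x}\subset E^{*}$. Let $\Lambda_{E}\subset E^{*}$ be the span of the $\chi_{x}$ with $x\in N_{G}(E)$. We say that $\lambda$ is \emph{planar on $E$} if the lines $\ell_{x}$ with $x\in N_{G}(E)$ have no common point.

\begin{lem}\label{lem:lines}
\begin{enumerate}
\item Any two of the sets $\ell_{x}$ meet.
\item If $\lambda$ is planar on $E$, then $\dim\Lambda_{E}=2$, and the lines $\ell_{x}$ with $x\in N_{G}(E)$ span the plane $\lambda+\Lambda_{E}$. If also $E\triangleleft P$, then $N_{G}(E)$ fixes a point of this plane and $P$ acts trivially on it.
\item If $\lambda$ is not planar on $E$, and $E\triangleleft P$ or $\dim\Lambda_{E}\geq2$, then $(\lambda+a\chi)|_{E}$ is $N_{G}(E)$-invariant for some $a\in\Fp$.
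\end{enumerate}
\end{lem}

\begin{proof}
(i): By stability, $\lambda_{x}-\lambda_{y}$ vanishes on $\Ker\chi_{x}\cap\Ker\chi_{y}$. Hence it lies in $\Fp\chi_{x}+\Fp\chi_{y}$.

(ii): Lines that meet in pairs and have no common point are coplanar, and no two of them are parallel. If $E\triangleleft P$, averaging $\lambda$ over $N_{G}(E)/P$ gives a fixed point. It is not on $\ell_{1}$, and $P$ fixes $\ell_{1}$ pointwise.

(iii): If there are two distinct lines, their common point is unique, and hence fixed. If there is only one line, average as in (ii).
\end{proof}

\begin{prop}\label{prop:A}
Suppose that $R$ contains a strongly closed subgroup $P_{1}$ with $P/P_{1}$ elementary abelian.
\begin{enumerate}
\item If $E,E^{x}\leq P$, there is $t\in N_{G}(P)$ with $g^{x}\in g^{t}P_{1}$ for all $g\in E$. In particular, every $N_{G}(P)$-invariant subgroup between $P_{1}$ and $P$ is strongly closed.
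\item We have $\cB(G)\neq0$ if and only if the conditions of type A hold. In that case $(P/P_{0})^{*}=\Lambda_{P}$ and $\cB(G)=\Lambda_{P}/\Fp\chi\cong\Z/p$. For $E\leq P$, the colour of a generator is non-constant on $E\cap\Omega$ if and only if $EP_{0}=P$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Use induction on $(P:E)$. By Alperin's theorem we may assume that $x\in N_{G}(E)$, and that $N_{P}(E)$ is a Sylow subgroup of $N_{G}(E)$ strictly containing $E$. It acts trivially on $E/(E\cap P_{1})$. By the Frattini argument, $x$ acts on this quotient as an element normalizing $N_{P}(E)$. The induction hypothesis applies to that element.

(ii): By (i), the common kernel $P_{0}$ of $\Lambda_{P}$ is strongly closed. For $\lambda\in\sS$, Lemma \ref{lem:transfer} shows that $\lambda-\tau(\lambda)$ vanishes on $P_{0}$. So every class has a representative in $\Lambda_{P}$. By (i), an element of $\Lambda_{P}$ lies in $G^{*}$ if and only if it is fixed by $N_{G}(P)$. Lemma \ref{lem:lines} now gives $\cB(G)=0$ unless $\dim\Lambda_{P}=2$.

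Let $\dim\Lambda_{P}=2$ and $\lambda\in\Lambda_{P}\setminus\Fp\chi$. By (i), $\lambda\in\sS$ if and only if the stabilizer of the line $R/P_{0}$ acts trivially on it. The class of $\lambda$ is non-zero if and only if $\Lambda_{P}$ has no non-zero fixed vector. As $N_{G}(P)$ acts through a $p'$-group, these are the conditions of type A. Conversely, those conditions prevent $\chi$ from being an eigenvector, so they force $(P/P_{0})^{*}=\Lambda_{P}$.

By (i), membership of $g$ in $\Omega$ and its colour depend only on the line spanned by $gP_{0}$. The colour is non-constant on $\Omega$, and the last assertion follows.
\end{proof}

\begin{prop}\label{prop:planar}
Let $N\triangleleft G$ with $Q:=P\cap N$ abelian. If some $\lambda\in\sS$ is planar on $Q$, then the conditions of type A hold.
\end{prop}

\begin{proof}
The class of $\lambda$ is non-zero. So it suffices to show that the common kernel of $\Lambda_{P}$ is strongly closed. By Theorem \ref{thm:sc} (i), we may assume $Q\triangleleft G$. By Lemma \ref{lem:lines} (ii) and the Frattini argument, $N_{G}(P)$ and $G$ induce the same group on the plane in $Q^{*}$.

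Let $g,g^{x}\in P$, and put $E:=\langle g\rangle Q$. The lines $\ell_{t}\subset E^{*}$ with $t\in N_{G}(P)$ have no common point, because their restrictions to $Q$ have none. For $s\in N_{G}(P)$, the line $\ell_{xs}$ meets all of them, and hence lies in their plane. Thus $\chi_{xs}\in\Lambda_{P}|_{E}$. If $\Lambda_{P}$ vanishes at $g$, it therefore vanishes at $g^{x}$.
\end{proof}

\subsection{Elements with two fixed points}

\begin{lem}\label{lem:two}
Let $N\triangleleft G$, $Q:=P\cap N$ and $Q_{0}:=R\cap N\neq Q$. Then $M_{0}:=NN_{G}(Q_{0})$ contains $H$ and $P$. Let $M_{0}\leq M_{1}\leq G$, and let $\lambda\in\sS$ vanish on $Q$. Then $\lambda-\tau(\lambda)$ vanishes on every element of $P$ that has at least two fixed points on $G/M_{1}$.
\end{lem}

\begin{proof}
We have $Q_{0}\triangleleft P$, and $H\leq M_{0}$ by the Frattini argument. The fibres of $G/M_{0}\to G/M_{1}$ have size prime to $p$, so we may assume $M_{1}=M_{0}$.

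We claim that $\lambda(g)=\lambda(g^{x})$ if $g,g^{x}\in P$ and $x\notin M_{0}$. By Sylow's theorem in $\langle g^{x}\rangle N$, we may multiply $x$ by an element of $N$ so that $(\langle g\rangle Q)^{x}\leq P$. This does not change $\lambda(g^{x})$. Now $x$ normalizes $Q$ but not $Q_{0}$, so $\chi$ and $\chi_{x}$ are independent on $Q$. Hence there is $v\in Q$ with $gv\in R$ and $(gv)^{x}\in R$, which proves the claim.

Let $\Sigma$ be the set of $p$-elements with at least two fixed points. If $g\in\Sigma\cap P$, then $g^{y}\in P$ for some $y\notin M_{0}$. If $g^{x}\in P$ with $x\in M_{0}$, the claim gives $\lambda(g)=\lambda(g^{y})=\lambda(g^{x})$. So $\lambda$ is stable on $\Sigma\cap P$, and Lemma \ref{lem:transfer} applies.
\end{proof}

\section{Computation of the obstruction: The case of simple groups}\label{sec:simple}

\subsection{Stable characters}

\begin{lem}\label{lem:ranktwo}
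Let $T$ be $\fA_{7}$, $M_{11}$, $\PSL_{2}(q)$ with $q\equiv\pm1\bmod8$, $\PSU_{3}(q)$ with $q\equiv1\bmod4$, or $\PSL_{3}(q)$ with $q$ odd. Let $P$ be a $2$-Sylow subgroup. Then $P/\Phi(P)\cong(C_{2})^{2}$, and the elements of largest order in $P$ form one coset of $\Phi(P)$. Each of the other two non-trivial cosets contains an element conjugate into $\Phi(P)$. Some conjugacy class of $T$ meets both of these cosets if and only if $P$ is not semidihedral.
\end{lem}

\begin{proof}
Each $T$ has one class of involutions. If $P$ is dihedral, the two cosets consist of involutions. If $P$ is semidihedral, they consist of elements of order $2$ and $4$, respectively, and $T$ has one class of elements of order $4$.

There remains $\PSL_{3}(q)$ with $q\equiv1\bmod4$. Let $\zeta$ generate the $2$-part of $\F_{q}^{\times}$. Embed $\GL_{2}(q)$ in $\SL_{3}(q)$ by $g\mapsto g\oplus\det(g)^{-1}$. Then $P$ is generated by $u=\diag(\zeta,1)$ and the permutation matrix $\sigma$, and $\Phi(P)$ consists of the diagonal elements of square determinant. The elements of largest order form the coset of $\sigma u$. Comparing eigenvalues in dimension $3$, we find that $u$, $\sigma$ and $\zeta\sigma$ are conjugate to $\diag(\zeta,\zeta^{-1})$, $-1$ and $\diag(\zeta,-\zeta^{-2})$, respectively.
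\end{proof}

\begin{lem}\label{lem:perfect}
Let $p=2$. Let $G$ be a perfect group with a normal $2$-subgroup $N$ such that $G/N$ is $\fA_{6}$ or $\SL_{m}(2)$, $m\geq4$. Let $R$ be any subgroup of index $2$ in $P$. If $\lambda\in\sS$ is non-zero on $R$, then $\chi$ and $\lambda$ vanish on $N$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:transfer}, an element of $P^{*}$ that is $G$-invariant on $N$ vanishes on $N$. So it suffices to exclude $\chi|_{N}\neq0$. A perfect group acts trivially on an affine plane over $\F_{2}$, so $\lambda$ is not planar on $N$. By Lemma \ref{lem:lines}, we may assume $\lambda|_{N}=0$. The subgroup $M_{0}$ of Lemma \ref{lem:two} is proper, since $\chi|_{N}$ is not invariant. Its image is a parabolic subgroup of $\SL_{m}(2)$, or lies in a subgroup $\fS_{4}$ of $\fA_{6}$. The group $P/N$ is generated by transvections, respectively involutions, and these have at least two fixed points on $G/M_{0}$. Hence $\lambda=0$, a contradiction.
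\end{proof}

\begin{prop}\label{prop:S1}
Let $G=T$ be simple, let $(T:H)$ be square-free, and let $P$ be non-abelian. If $\lambda\in\sS$ is non-zero on $R$, then $p=2$ and one of the following holds.
\begin{itemize}
\item[(a)] $T$ is as in Lemma \ref{lem:ranktwo}, with $q$ prime if $T=\PSL_{3}(q)$, and $R$ contains the elements of largest order in $P$.
\item[(b)] $T=\fA_{n}$ with $n\in\{18,19\}$, $H=T\cap(\fS_{9}\wr\fS_{2})$, and $\lambda$ is given by $H\to\fS_{2}$.
\end{itemize}
\end{prop}

\begin{proof}
Call an element \emph{null} if it is conjugate to an element of $R\cap\Ker\lambda$. Then $\lambda$ vanishes at the null elements of $H$, and all elements of $\Phi(P)$ are null. If $p>2$, then $\lambda$ vanishes at the elements of $H$ that are real in $T$. We may enlarge $H$ to any subgroup whose index in $T$ is still divisible by $p$. For the groups of Lemma \ref{lem:ranktwo}, that lemma shows that $R$ must be as in (a).

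\smallskip
\emph{Case 1.~$T$ is of Lie type and $p=r$.}
The groups $\PSL_{3}(2)$ and $\Sp_{4}(2)'$ occur in (a), so we exclude them. Suppose first that $T\neq\Sp_{2m}(2)$. By \cite[Lemma 7]{How}, $\Phi(P)$ contains $X_{\gamma}$ for every non-simple positive root $\gamma$, except in the types $B_{m}(2)$, $F_{4}(2)$, $G_{2}(2)$, $G_{2}(3)$, ${}^{2}B_{2}(2)$, ${}^{2}G_{2}(3)$ and ${}^{2}F_{4}(2)$. By \eqref{eq:none}, these exceptions do not arise. So $P^{*}=\bigoplus X_{\gamma}^{*}$, summed over the simple roots. Write $\chi=\sum\chi_{\gamma}$ accordingly.

The sum of the positive coroots, evaluated at $t\in\Fp^{\times}$, acts on $P^{*}$ by the scalar $t^{2}$. This excludes $p\geq5$. In rank $1$, the $S$-module $P^{*}$ is irreducible of dimension at least $3$, and Lemma \ref{lem:lines} gives $\lambda\in\Fp\chi$.

In rank at least $2$, every simple root is $W$-conjugate to a non-simple positive root. So root elements are null, and $\lambda=\sum a_{\gamma}\chi_{\gamma}$ with $a_{\gamma}\in\Fp$. We obtain a contradiction by proving $a_{\gamma}=a_{\delta}$ whenever $\chi_{\gamma},\chi_{\delta}\neq0$.

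In rank $2$, the group $\PSL_{3}(3)$ has a diagonal element acting on $P^{*}$ by $-1$, so it is excluded. Otherwise $q\geq4$ or $T=\PSU_{5}(2)$, and $S$ has no eigenvector in $X_{\gamma}^{*}$ or $X_{\delta}^{*}$. If $a_{\gamma}\neq a_{\delta}$, Lemma \ref{lem:lines} shows that $\lambda$ is planar on $P$, with a plane passing through $0$. Then $\Fp\chi_{\gamma}+\Fp\chi_{\delta}$ is $S$-invariant, and $\chi_{\gamma}$ is an eigenvector. This is impossible.

In rank at least $3$, choose $u_{\gamma}\in X_{\gamma}$ and $u_{\delta}\in X_{\delta}$ with $\chi(u_{\gamma})=1=-\chi(u_{\delta})$. It suffices to show that $u_{\gamma}u_{\delta}$ is null. Suppose that $\gamma$ and $\delta$ are not adjacent. Take the product of the reflections in their neighbours on the path joining them, or a single reflection if these neighbours coincide. This makes both roots positive and non-simple, as required. If $\gamma$ and $\delta$ are adjacent, they lie in a connected subdiagram with three nodes.
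\begin{itemize}
\item In type $A_{3}$, number the nodes so that $\gamma,\delta$ are the first two. Choose $u_{1}u_{3}\in R$, with $u_{i}$ in the $i$-th root subgroup and $u_{3}\neq1$. We already know that $\lambda(u_{1}u_{3})=0$. Multiplying $u_{1}u_{3}$ by a non-trivial element of $X_{\gamma+\delta}$ gives a null element of Jordan type $(3,1)$. It is conjugate in $\SL_{4}$ to $u_{\gamma}u_{\delta}$.
\item In type $B_{3}$ or $C_{3}$, write the simple roots, up to length, as $e_{1}-e_{2}$, $e_{2}-e_{3}$, $e_{3}$. The first two are conjugate to the non-simple pair $(e_{1}-e_{3},e_{2}+e_{3})$. The last two are conjugate to $(e_{1}-e_{2},e_{2})$, which suffices if $\chi_{e_{1}-e_{2}}=0$. Otherwise both coefficients equal $a_{e_{1}-e_{2}}$, by the cases already treated.
\end{itemize}

This argument applies to $\SL_{m}(2)$ with $m\geq4$ and any $R$ of index $2$ in $P$. Finally, if $T=\Sp_{2m}(2)$, then $m\geq4$. The stabilizer of a maximal isotropic subspace is perfect and contains $P$. Lemma \ref{lem:perfect} reduces this case to $\SL_{m}(2)$.

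\smallskip
\emph{Case 2.~$T$ is of Lie type and $p\neq r$.}
We may assume that $T$ is not of type $A_{1}$. Take $\Pi$ as in Lemma \ref{lem:levi}, and enlarge $H$ so that it contains $O_{r}(\Pi)$. Then $H$ contains the large factors of $\Pi$, and $\lambda$ vanishes on them.

\emph{Case 2-1.~$p>2$.}
If the Weyl group of the algebraic group contains $-1$, all semisimple elements of $T$ are real (\cite[Proposition 3.1]{TZ}). So the algebraic group has type $A_{l}$ with $l\geq2$, $D_{l}$ with $l$ odd, or $E_{6}$.

Suppose that $T$ is twisted and $p\mid q+1$. For these twisted groups, $q+1$ divides the index of every proper parabolic subgroup. So we may take $H=\Pi$, and $\lambda|_{S}\neq0$. Hence $\lambda$ is non-zero on $S\cap\langle X_{\pm\gamma}\rangle$ for a simple root $\gamma$ outside the Levi complement. The group $\langle X_{\pm\gamma}\rangle$ is not of type $A_{1}$, since semisimple elements of $\SL_{2}$ are real. Therefore $T=\PSU_{2m+1}(q)$, and $H$ fixes a maximal isotropic subspace. Thus $\prod_{i=1}^{m}(q^{2i+1}+1)$ is square-free. This gives $m=1$ and $p\neq3$, so $P$ is abelian, a contradiction.

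In the remaining cases, suppose that $p\nmid q-1$. Then $p\nmid\#S$. So $R$ is the product of its intersections with the large factors and with the product of the factors of type $A_{1}$. The $p$-elements of the latter are real, and hence $\lambda|_{R}=0$.

Therefore $p\mid q-1$. A Sylow subgroup of $\Pi$ containing $R$ is generated by its intersections with the large factors and by a suitable $S_{p}$. We may assume $S_{p}\leq P$, and then $\lambda$ is non-zero on $R\cap S_{p}$. If $T$ is twisted, the longest element of $W$ inverts $S_{p}$, which is impossible. If $T$ is untwisted and $S_{p}\leq R$, then $\lambda|_{S_{p}}$ is $W$-invariant, contrary to Lemma \ref{lem:span}. Otherwise $P\leq\Pi$. This excludes $\PSL_{3}(q)$, since $P$ is non-abelian. Lemmas \ref{lem:span} and \ref{lem:lines} now show that $\lambda$ is a multiple of $\chi$ on $S_{p}$, again a contradiction.

\emph{Case 2-2.~$p=2$ and $(T:\Pi)$ is even.}
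Take $H=\Pi$. Then $\lambda|_{S}$ is non-zero and $W$-invariant. A character of the diagonal subgroup of $\SL_{3}$ that is invariant under $\fS_{3}$ is trivial. This excludes $G_{2}(q)$ and ${}^{3}D_{4}(q)$, where $S_{2}$ lies in the subgroup $\SL_{3}(q)$ generated by the long root subgroups.

It also shows that $\lambda$ vanishes on $S\cap\langle X_{\pm\gamma}\rangle$ whenever the node $\gamma$ lies on a simple bond. If the rank $l$ is at least $2$, then $W$ must therefore have type $B_{l}$, and $\Pi$ omits the end node of the double bond (one of the two nodes if $l=2$). The corresponding maximal parabolic subgroup has index $\prod_{i=0}^{l-1}(1+s^{i}t)$, where $s$ and $t$ are powers of $r$. This is divisible by $4$. Hence $l=1$, and $T=\PSU_{3}(q)$ with $q\equiv1\bmod4$.

\emph{Case 2-3.~$p=2$ and $(T:\Pi)$ is odd.}
The index $(T:\Pi)$ has the same parity as the index of the corresponding parabolic subgroup of $W$. Hence either $T=E_{6}(q)$ and $\Pi$ has type $D_{5}$, or $T=\PSL_{n}(q)$ and the block sizes of $\Pi$ have disjoint binary expansions.

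If $\Pi$ is maximal and $H\geq O^{r'}(\Pi)$, then $\chi$ and $\lambda$ factor through the same cyclic group, so $\lambda\in\F_{2}\chi$. This excludes $E_{6}(q)$. It also excludes $\PSL_{3}(q)$ with $q$ not prime. Indeed, by Lemma \ref{lem:dickson}, $H$ then contains $O^{r'}(\Pi)$ or can be enlarged to a subgroup of index $2$ in $\Pi$.

If $n\geq4$, the largest block has size $m\geq4$ with $m>n/2$. Modulo $O_{r}(\Pi)$ and the factor $\SL_{m}(q)$, every element of $H$ has the form $g\oplus 1_{m-1}$ with $g\in\SL_{n-m+1}(q)$. This is conjugate into the factor $\SL_{m}(q)$. So $\lambda$ vanishes on $H$, a contradiction.

\smallskip
\emph{Case 3.~$T=\fA_{n}$ with $n\geq9$.}
We use Lemma \ref{lem:alt}. Let $p>2$. Modulo perfect subgroups of $H$, every $p$-element of $H$ is supported on orbits of length at most $8$. It then has order $1$ or $p\leq7$, and is real in $T$. So $p=2$.

The group $\Phi(P)$ contains $\lfloor n/4\rfloor$ disjoint double transpositions, so all involutions are null. If $n!/\prod m_{i}!$ is even, enlarge $H$ to $T\cap\prod\fS(\Delta_{i})$. If it is odd and $H$ preserves a bisection of $\Delta_{1}$, use $\fS_{a}\wr\fS_{2}$ in place of $\fS(\Delta_{1})$. These groups are generated by involutions and $3$-cycles, unless $a=9$ and $n\leq19$. The exception is (b).

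In the remaining case $\fA(\Delta_{1})\leq H$. Modulo this subgroup, a $2$-element of $H$ moves at most $n-m_{1}+2$ points. The number of moved points is even, so it is at most $m_{1}$ by Lemma \ref{lem:alt} (ii). The element is therefore conjugate into $\fA(\Delta_{1})$, and $\lambda$ vanishes on $H$.

\smallskip
\emph{Case 4.~$T$ is $\fA_{7}$ or sporadic.}
If $p>2$, then $p=3$ and $T\in\{M_{12},M_{24}\}$, because $P$ is non-abelian. There all $3$-elements are real. For $p=2$, we must exclude $M_{12}$, $M_{22}$, $M_{23}$ and $M_{24}$.

For $M_{12}$, enlarge $H$ to the stabilizer $M_{10}{:}2$ of a pair of points. Since $M_{10}$ contains a $2$-Sylow subgroup of $M_{11}$, Lemma \ref{lem:transfer} gives $\lambda|_{M_{10}}=0$. Some element swaps the pair and fixes two other points. It is conjugate into $M_{10}$, so $\lambda$ vanishes on $H$. For $M_{24}$, apply Lemma \ref{lem:perfect} to $2^{4}{:}\SL_{4}(2)$ and use Case 1.

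The groups $M_{22}\leq M_{23}$ contain the hexad stabilizer $2^{4}{:}\fA_{6}$ with odd index. By Lemmas \ref{lem:perfect} and \ref{lem:ranktwo}, $R$ is the preimage of a subgroup $C_{4}\leq\fA_{6}$, and $\lambda|_{R}$ is its character of order $2$. Take $g\in R$ of order $4$ in a complement to $2^{4}$ that fixes a point outside the hexad. Then $\lambda(g)\neq0$. This fixed point and a $2$-cycle of $g$ lie in a unique hexad. The element $g$ preserves that hexad and acts on it as an involution. So $g$ is null, a contradiction.
\end{proof}

\subsection{Characters supported on elements with one fixed point}

\begin{prop}\label{prop:S2}
Let $G$ be a primitive group with point stabilizer $M$. Let $H\leq M$ have square-free index in $G$ and contain a $p$-Sylow subgroup $P$ of $G$. Suppose that $\alpha\in H^{*}\setminus G^{*}$ vanishes on all $p$-elements of $H$ with at least two fixed points. Then $G$ is one of the almost simple groups in \textup{(C1)}, and $\alpha$ is non-zero on $Q:=P\cap T$, where $T$ is the socle. If $p=2$, then $M=N_{G}(Q)$ for $T\in\{\SL_{2}(2^{f}),\Sz(2^{f})\}$, and $M$ is a maximal parabolic subgroup for $T=\PSL_{3}(q)$.
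\end{prop}

\begin{proof}
An affine group of prime degree different from $p$ has a normal $p$-complement. So $G$ is almost simple. If $\alpha|_{Q}=0$, we are in the exceptional case of Lemma \ref{lem:out}. A maximally split torus of $\Inndiag(T)$ normalizes at least two conjugates of the parabolic subgroup $M\cap T$. Hence $\alpha$ vanishes on $P\cap\Inndiag(T)$, and $\alpha\in G^{*}$. So $\alpha|_{Q}\neq0$.

Put $H':=H\cap T$, and let $M'$ be a maximal subgroup of $T$ containing $M\cap T$. Call a $p$-element \emph{isolated} if it has exactly one fixed point on $T/M'$. Every $p$-element $g\in H'$ with $\alpha(g)\neq0$ is isolated.

\smallskip
\emph{Case 1.~$T=\PSL_{2}(q)$, $q\geq5$, and $M'$ is not a Borel subgroup.}
Then $p\neq r$, and $q$ is odd by Lemma \ref{lem:dickson}. If $p=2$, then $Q$ is generated by involutions, all conjugate in $T$. So they are all isolated, and $M'$ is strongly embedded. Bender's theorem (\cite{Ben}) gives $T\cong\SL_{2}(4)$ and $M'=N_{T}(Q)$. If $p>2$, then $M'$ contains the centralizer of $Q$, which is cyclic of order $(q\pm1)/2$. By Lemma \ref{lem:dickson}, either $q$ is prime, or $(q,p,M')=(9,5,\fA_{5})$. In the latter case $H'=C_{5}$, whose index is not square-free.

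\smallskip
\emph{Case 2.~$M'$ is parabolic and $p=r$.}
Here we regard $\Sp_{4}(2)'$ as $\PSL_{2}(9)$. For each $w\in W$, the group $X_{\gamma}$ fixes $wM'$ or $s_{\gamma}wM'$. In rank at least $2$ there are at least three points $wM'$, so no root element is isolated. Hence the rank is $1$. Then $S$ acts freely on $Q^{*}\setminus\{0\}$, so $H'=Q$. The index $(T:Q)$ is divisible by $4$ for $\PSL_{2}(q)$ with $q$ odd, and by $(q+1)^{2}$ for $\PSU_{3}(q)$. So $T$ is $\SL_{2}(2^{f})$ or $\Sz(2^{f})$, and $M=N_{G}(Q)$.

\smallskip
\emph{Case 3.~$M'$ is parabolic and $p\neq r$.}
A semisimple element of $M'$ also lies in an opposite parabolic subgroup. So $M'$ is not conjugate to its opposite, and $T$ is untwisted of type $A_{l}$ with $l\geq2$, $D_{l}$ or $E_{6}$. Apply Lemma \ref{lem:levi} to $H'$, with $\Pi\leq M'$. The group $Q$ is generated by a suitable $S_{p}$ and its intersections with the factors of $\Pi$. The elements of $S_{p}$ are not isolated, and $\alpha$ vanishes on the large factors. So $\alpha(g)\neq0$ for some $g\in Q$ in a factor $\langle X_{\pm\gamma}\rangle$ of type $A_{1}$.

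The points $wM'$ correspond to the $W$-orbit of a fundamental weight, and $g$ fixes those that are orthogonal to $\gamma$. So there is exactly one such weight, and it is fixed by the reflections in all roots orthogonal to $\gamma$. In types $D_{l}$ and $E_{6}$ these roots span $\gamma^{\perp}$, which is impossible. For $\PSL_{n}(q)$ acting on $j$-dimensional subspaces, the number of such weights is $\binom{n-2}{j}+\binom{n-2}{j-2}$. Hence $n=3$.

The element $g\in\SL_{2}(q)$ has no eigenvalue in $\F_{q}$. So $p\mid q+1$, and $q\equiv3\bmod4$ if $p=2$. Suppose that $q$ is not prime. The image of $H'$ in $\PGL_{2}(q)$ does not contain $\PSL_{2}(q)$, since $\SL_{2}(q)$ is perfect. By Lemma \ref{lem:dickson}, $q=r^{2}$. So $p$ is odd and $\alpha$ factors through this image. But no group in that lemma has a quotient $C_{p}$. Hence $q$ is prime. Finally, the parabolic subgroup $M\cap T$ contains $Q$, so it is maximal. Thus $G$ contains no graph automorphism.

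\smallskip
\emph{Case 4.~$T=\fA_{n}$ with $n\geq9$.}
Now $M'$ preserves a partition into two parts. Let $p>2$. By Lemma \ref{lem:alt} (i), $\alpha$ is non-zero on the part of $Q$ supported on $H'$-orbits of length at most $8$. Hence it is non-zero at a $p$-cycle. An isolated $p$-cycle has a largest part as its support, so $p\geq5$. Then $H'\cap\fA_{p}$ has square-free index in $\fA_{p}$ and maps onto $C_{p}$. A transitive group of degree $p$ with a quotient $C_{p}$ is $C_{p}$ itself, whose index is divisible by $4$. This is a contradiction.

Let $p=2$. By Lemma \ref{lem:alt}, $H'\geq\fA(\Delta_{1})$ with $\#\Delta_{1}>n/2$, and $M'$ is the stabilizer of a subset disjoint from $\Delta_{1}$. Modulo $\fA(\Delta_{1})$, every $2$-element of $H'$ acts on $\Delta_{1}$ trivially or as a transposition. It then fixes subsets of $\Delta_{1}$ of all sizes, so it is not isolated. Hence $\alpha|_{Q}=0$, a contradiction.

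\smallskip
\emph{Case 5.~$T$ is $\fA_{7}$ or sporadic.}
Let $p\geq5$. Consider the Mathieu groups together with $\fA_{5},\dots,\fA_{8}$, $\PSL_{3}(2)$, $\PSL_{3}(4)$ and $\PSL_{2}(11)$. Their maximal subgroups of square-free index have composition factors only in this list and among $C_{2},C_{3}$. The one exception is $5{:}2<\fA_{5}$, and $(\fA_{5}:C_{5})=12$. By induction, no subgroup of square-free index in these groups maps onto $C_{p}$. For $J_{1}$, this leaves $M'=2^{3}{:}7{:}3$ and $M'=\fS_{3}\times5{:}2$. The first is excluded by $1045\not\equiv1\bmod7$. In the second, $H'$ has odd index in $M'$, so it contains an involution inverting $Q$.

Let $p\leq3$. The permutation characters in \cite{ATLAS} show that $Q$ is generated by non-isolated elements of order $p$, or of order $2$ and $4$ in $M_{11}$, with three exceptions. Two of them have $p=3$, namely $M_{9}{:}2<M_{11}$ and $\fS_{3}\times5{:}2<J_{1}$. In both, $H'$ contains an involution inverting $Q$. The third is $\GL_{2}(3)<M_{11}$ with $p=2$. There $H'=\GL_{2}(3)$ is generated by involutions, which are not isolated. So Case 5 does not occur.
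\end{proof}

\section{Computation of the obstruction: General case}\label{sec:gen}

In this section $(G:H)$ is square-free and divisible by $p$.

\subsection{Classes that vanish on a normal subgroup}

For $N\triangleleft G$, put $Q:=P\cap N$, $Q_{0}:=R\cap N$ and
\[
\sS_{N}:=\{\lambda\in\sS\mid\lambda|_{Q}=0,\ \tau(\lambda)=0\}.
\]
If $\lambda\in\sS$ is stable on $Q$, then $\lambda-\tau(\lambda)\in\sS_{N}$. We consider the following hypothesis.
\begin{itemize}
\item[($\ast$)] $N$ is a product of minimal normal subgroups of $G$, and $Q$ is not cyclic. No non-trivial normal subgroup $O\leq N$ of $G$ satisfies $P\cap O\leq R$.
\end{itemize}

\begin{prop}\label{prop:V}
If \textup{($\ast$)} holds and $G=NN_{G}(Q_{0})$, then $\sS_{N}=0$.
\end{prop}

\begin{proof}
Let $\lambda\in\sS_{N}$. By Lemma \ref{lem:transfer}, if $\lambda$ is stable on $P\cap N'$ for some $N'\triangleleft G$, then it vanishes there.

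If $N$ were abelian, $Q_{0}$ would be normal, and hence trivial. So $N$ has simple factors. Those on whose Sylow subgroups $\chi$ is non-zero are permuted by $NN_{G}(Q_{0})=G$. By ($\ast$), this applies to all of them. By Lemma \ref{lem:proj}, the projections of $H\cap N$ to the simple factors are proper and have distinct indices. So $H$, and hence $P=QR$, normalizes every simple factor.

\smallskip
\emph{Case 1.~All simple factors have cyclic $p$-Sylow subgroups.}
Then $Q$ is abelian. Write $N=T\times N'$ with $T$ simple, and $\chi|_{Q}=\chi_{1}+\chi_{2}$ accordingly. Both summands are non-zero and $P$-invariant. By Burnside's theorem, some $t\in N_{T}(Q)$ multiplies $\chi_{1}$ by a scalar different from $1$. So $P$ normalizes two distinct $N_{G}(Q)$-conjugates of $Q_{0}$. Lemma \ref{lem:two}, applied to $Q\triangleleft N_{G}(Q)$, shows that $\lambda$ extends to $N_{G}(Q)$. By Theorem \ref{thm:sc} (i), $\lambda$ is stable on $P$, and so $\lambda=0$.

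\smallskip
\emph{Case 2.~Some simple factor $T$ has non-cyclic $p$-Sylow subgroups.}
Suppose that $T$ has a second conjugate. Then the projections of $H\cap N$ to these two factors contain $p$-Sylow subgroups. By Lemma \ref{lem:proj}, they are not simple and have coprime indices. This contradicts Lemma \ref{lem:coprime}. So $T\triangleleft G$, and we may replace $N$ by $T$. Put $C:=C_{G}(T)$.

By Theorem \ref{thm:sc} (ii) and Alperin's theorem, there are $E_{1}\leq Q$ and $t\in N_{T}(E_{1})$ such that $\chi$ and $\chi_{t}$ are independent on $E_{1}$. Let $g,g^{x}\in P\cap C$. Multiplying $x$ by an element of $T$, we may assume that it normalizes $Q_{0}$ and $Q$. Then there is $v\in E_{1}$ such that $vg$ and $(vg)^{tx}=v^{tx}g^{x}$ both lie in $R$. So $\lambda(g)=\lambda(g^{x})$. Hence $\lambda$ vanishes on $P\cap TC$.

This finishes the proof, except in the exceptional case of Lemma \ref{lem:out}. In that case, let $G^{0}\triangleleft G$ consist of the elements inducing inner-diagonal automorphisms. Since $G/G^{0}$ is abelian, it suffices to show that $\lambda$ is stable on $P\cap G^{0}$.

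Let $E$ be a $p$-Sylow subgroup of the preimage in $G^{0}$ of a maximally split torus of $\Inndiag(T)$. Then $E\cap T=S_{p}$, and $E$ maps onto the $p$-part of the cyclic group $G^{0}/TC$. The group $N_{T}(E)$ contains representatives of $W$, and $G=G^{0}N_{G}(E)$ by the Frattini argument. It is enough to choose $E\leq P$ so that $\lambda|_{E}$ is $N_{G}(E)$-invariant.

Apply Lemma \ref{lem:levi} to the image of $H\cap G^{0}$. If $p\mid(T:\Pi)$, then $R\cap G^{0}$ is a Sylow subgroup of $N_{G^{0}}(\Pi)$. So we can take $E\leq R$, and we are done.

Otherwise $T$ is untwisted of rank at least $3$ and $p\mid q-1$. Indeed, for the twisted groups and for $\PSL_{3}(q)$, the prime $p$ divides the index of every proper parabolic subgroup. We may assume that $P\cap G^{0}$ normalizes $\Pi$ and contains $E$. As in Case 2-1 of Proposition \ref{prop:S1}, $Q$ is generated by $S_{p}$ and its intersections with the large factors. The latter lie in $R$, so $\chi|_{S_{p}}\neq0$. By Lemma \ref{lem:span}, the stabilizer of $\Fp\chi|_{S_{p}}$ in $N_{G}(E)$ is a proper subgroup. For $x$ outside it and $g\in E$, there is $v\in S_{p}$ with $gv,(gv)^{x}\in R$. So $\lambda(g^{x})=\lambda(g)$. Such $x$ generate $N_{G}(E)$, and the proof is complete.
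\end{proof}

\begin{cor}\label{cor:W}
Suppose that \textup{($\ast$)} holds and $\sS_{N}\neq0$. Then $G$ has a maximal subgroup $M_{1}\geq HN$, with normal core $N_{1}$, such that every non-zero $\alpha\in\sS_{N}$ vanishes on $P\cap N_{1}$ and satisfies the hypotheses of Proposition \ref{prop:S2} for $HN_{1}/N_{1}\leq M_{1}/N_{1}\leq G/N_{1}$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:V}, there is a maximal subgroup $M_{1}\geq NN_{G}(Q_{0})$. Apply Lemma \ref{lem:two}, and note that $P=RQ$ and that $\alpha|_{R}$ extends to $H$.
\end{proof}

\subsection{Types B and C}

\begin{prop}\label{prop:B}
Let $(G,H)$ be reduced. Then it has type B if and only if there are $\lambda\in\sS$ and a simple factor $T$ of the socle such that $P\cap T$ is non-abelian and $\lambda|_{R\cap T}\neq0$. In that case $\cB(G)\cong\Z/2$, generated by any such $\lambda$.
\end{prop}

\begin{proof}
Let $\lambda$ and $T$ be given, and put $Q:=P\cap T$, $Q_{0}:=R\cap T$ and $C:=C_{G}(T)$. By Lemma \ref{lem:transfer}, $Q_{0}\neq Q$. So Proposition \ref{prop:S1} applies to $(T,H\cap T)$, and $p=2$. By Proposition \ref{prop:coh}, there are $v_{1},v_{2}\in Q\setminus Q_{0}$ of different colours, with $T$-conjugates $v_{1}',v_{2}'\in Q_{0}$.

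We claim that $g^{x}\notin R$ whenever $g\in(P\cap C)\setminus R$ and $x$ normalizes $T$ and $Q_{0}$. Otherwise $v_{i}g\in R$ is conjugate to $(v_{i}')^{x}g^{x}\in R$. Then $c(v_{i})=\lambda(g)-\lambda(g^{x})$ for both $i$, a contradiction.

Let $T'\neq T$ be a conjugate of $T$. By the claim, $\chi$ is $T'$-stable on $P\cap T'$, so it vanishes there. Then the same holds for $\lambda$. But $Q_{0}$ is conjugate into $P\cap T'$, a contradiction. So $T\triangleleft G$.

In both cases of Proposition \ref{prop:S1}, the $T$-class of $Q_{0}$ is invariant under $\Aut(T)$. Hence $G=TN_{G}(Q_{0})$. Moreover, there is only one possibility for $\lambda|_{Q_{0}}$. An element of $\sS$ vanishing on $Q_{0}$ is a multiple of $\chi$ on $Q$, so its class is zero by Proposition \ref{prop:V}. Thus $\cB(G)\cong\Z/2$.

The claim now shows that $\chi$ is stable on $P\cap C$, so it agrees there with $\psi:=\tau(\chi)$. Since $(G,H)$ is reduced, $C\cap\Ker\psi=1$. So $C$ is a direct factor of $G$ of order at most $2$.

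If $T$ is $\PSU_{3}(q)$, $\fA_{18}$ or $\fA_{19}$, then $H\cap T$ has a unique fixed point in the action of (B1). The group $HC$ fixes this point. The action has even degree, so $P\cap C\leq R$ and $C=1$. This gives (B1).

In the other cases, suppose that $C=\langle z\rangle\neq1$. If $u_{1},u_{2}\in Q\setminus Q_{0}$ lie in different cosets of $\Phi(Q)$, then $u_{1}z,u_{2}z\in R$ have different values under $\lambda$. So $u_{1}$ and $u_{2}$ are not conjugate, and $Q$ is semidihedral by Lemma \ref{lem:ranktwo}. This settles $\fA_{7}$ and $M_{11}$.

Let $T=\PSL_{3}(q)$. If $G$ induced a graph automorphism, so would $H$. By Theorem \ref{thm:LS}, $H\cap T$ would lie in a Borel subgroup, which has no $2$-element of largest order. So we obtain (B2).

Let $T=\PSL_{2}(q)$. Since $\chi$ and $\lambda$ span $Q^{*}$, the group $P$ acts trivially on $Q/\Phi(Q)$. Field automorphisms act trivially on this quotient, and a diagonal outer automorphism does not. So $G\leq\mathrm{P\Sigma L}_{2}(q)$. If $q$ is prime, we obtain (B2). Otherwise $H\cap T$ has order divisible by $r$ and a cyclic $2$-Sylow subgroup. By Lemma \ref{lem:dickson}, it fixes a unique point of the projective line. Then $4\nmid q+1$, and we obtain (B1).

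For the converse, it suffices to find a stable character of $R$ that is non-zero on $Q_{0}$. In the first case of (B1), a point stabilizer consists of maps $x\mapsto ax^{\sigma}+b$ with $a$ a square. We take the class of $a$ modulo fourth powers. In the second case, a point stabilizer modulo its unipotent radical consists of pairs $(a,\sigma)\in\F_{q^{2}}^{\times}\rtimes\Aut(\F_{q^{2}})$. We take the class of $a$ modulo squares. Both actions are doubly transitive. A suitable element swapping two points acts on their stabilizer by $a\mapsto a^{-1}$, respectively $a\mapsto a^{-q}$. So both characters are stable. In the third case, an element of the stabilizer swaps the two $9$-subsets if and only if it has fewer than two cycles of odd length. So the action on the two subsets is a stable character.

In (B2), conjugate elements of $R$ are congruent modulo $\Phi(P)$, so $\sS=P^{*}$. For $G\neq\fS_{7}$, this follows from Lemma \ref{lem:ranktwo}. For $\fS_{7}$, the group $R$ is conjugate to $\langle(1324)(56),(12)\rangle$ or $\langle(1324),(56)\rangle$, and it follows by comparing cycle types. In each case $Q$ is a direct factor of $P$, so some element of $P^{*}$ is non-zero on $Q_{0}$.
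\end{proof}

If $p>2$, then in (C1) the group $\ov P$ is cyclic and contained in $T$, and its normalizer acts on it through $\{\pm1\}$, with $-1$ occurring. So a non-zero $\alpha\in\ov P^{*}$ satisfies (C2), has strongly closed kernel, and is sent to $-\alpha$ by an element of $N_{G}(P)$.

\begin{prop}\label{prop:C}
In type C, we have $\alpha\in\sS$, and its class in $\cB(G)$ is non-zero.
\end{prop}

\begin{proof}
Let $g,g^{x}\in R$ with $\alpha(g)\neq\alpha(g^{x})$. By (C2), $x\in M$. If $p=2$, this is impossible, because $\alpha=\beta$ on $R$ and $\beta$ is $M$-stable. If $p>2$, apply Proposition \ref{prop:A} (i) in $M$ to $\Ker\alpha\cap\Ker\beta$. It allows us to take $x\in N_{M}(P)$. Then $\alpha_{x}=-\alpha$, and $\chi(g)=\chi(g^{x})=0$ forces $\beta_{x}=-\beta$. This contradicts (C3). So $\alpha\in\sS$.

Neither $\alpha$ nor $\beta$ lies in $G^{*}$, which finishes the proof for $p=2$. For $p>2$, they are eigenvectors of $N_{G}(P)$, and they are independent by (C3). If $\alpha+a\chi\in G^{*}$, an element sending $\alpha$ to $-\alpha$ shows that $a=-1$. Then $\beta\in G^{*}$, a contradiction.
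\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:main}
Let $(G,H)$ be reduced. If it has type A, B or C, then $\cB(G)\cong\Z/p$, generated by the character $\lambda$ of Definition \ref{dfn:type}. Otherwise $\cB(G)=0$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C}, the character $\lambda$ has non-zero class in each type, and the theorem holds for types A and B. So assume that $\cB(G)\neq0$ and that $(G,H)$ has neither of these two types. We show that it has type C and that $\dim\cB(G)=1$, by induction on $\#G$.

\smallskip
\emph{Step 1.~There is $N$ satisfying \textup{($\ast$)} such that $\sS_{N}$ maps onto $\cB(G)$.}
Suppose that some minimal normal subgroup $N=T_{1}\times\dots\times T_{s}$ has non-abelian $p$-Sylow subgroups. Let $\lambda\in\sS$. By Proposition \ref{prop:B}, $\lambda=a_{i}\chi$ on $P\cap T_{i}$ for some $a_{i}\in\Fp$. Suppose that $\chi$ is non-zero on $P\cap T_{i}$ and $P\cap T_{j}$, where $i\neq j$. By Theorem \ref{thm:sc} (ii), these groups contain elements $v_{i},v_{j}$ with $\chi(v_{i})=1=-\chi(v_{j})$, each conjugate into $R$ within its own factor. Stability gives $\lambda(v_{i}v_{j})=0$, that is, $a_{i}=a_{j}$. So $\lambda$ is a multiple of $\chi$ on $Q$, as required.

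Otherwise, let $N$ be the socle, so that $Q$ is abelian. By Proposition \ref{prop:planar}, no $\lambda\in\sS$ is planar on $Q$. By Lemma \ref{lem:lines} and Theorem \ref{thm:sc} (i), $\sS_{N}$ maps onto $\cB(G)$. Suppose that $Q$ is cyclic. Then $N$ is simple or has order $p$. In the first case, $G/N$ has a normal $p$-complement by Lemma \ref{lem:out}. In the second case, $P=N\times R$, so $N$ has a complement in $G$ by Gasch\"utz's theorem. This complement acts faithfully on $N$, because $N$ is the socle. In both cases $\sS_{N}=0$, a contradiction. So ($\ast$) holds.

Take $M_{1}$ and $N_{1}$ as in Corollary \ref{cor:W}, and use bars for images in $\ov G:=G/N_{1}$. By Proposition \ref{prop:S2}, condition (C1) holds. Define $M$ as in type C, and let $0\neq\alpha\in\sS_{N}$. The class of $\alpha$ is non-zero. Indeed, $\alpha=a\chi+\psi$ with $\psi\in G^{*}$ and $a\neq0$ would make $\chi|_{Q}$ invariant under $N_{G}(Q)$, contrary to Proposition \ref{prop:V}.

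\smallskip
\emph{Step 2.~The case $p>2$.}
Since $\ov P$ is cyclic, $\dim\cB(G)=1$. A generator of $\ov P$ has a unique fixed point on $G/M_{1}$, so $M\leq M_{1}$. Put $G':=\langle H,M\rangle$, a proper subgroup of $G$ containing $N_{G}(P)$.

We claim that, after rescaling $\alpha$, the character $\beta:=\chi-\alpha$ has kernel strongly closed in $M$. By induction and Lemma \ref{lem:quot}, one of the following holds for the class of $\alpha$ in $\cB(G')$.
\begin{itemize}
\item The class is zero. Then $\alpha=a\chi+\psi$ with $\psi\in(G')^{*}$. Since $\alpha$ is not $N_{G}(P)$-invariant, $a\neq0$. The claim follows.
\item The group $G'$ satisfies the conditions of type A. Then $\alpha\in\Lambda_{P}+(G')^{*}$. If $t\in N_{G}(P)$ sends $\alpha$ to $-\alpha$, then $2\alpha=\alpha-\alpha_{t}\in\Lambda_{P}$. Decompose $\chi$ along $\Fp\alpha$ and an invariant complement in $\Lambda_{P}$. Both components are non-zero, and the claim follows from Proposition \ref{prop:A} (i).
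\item The class is non-zero, and the reduction of $(G',H)$ has type C, with $\chi=\alpha'+\beta'$. Then $\alpha=u\alpha'+a\chi+\psi$, where $u\neq0$ and $\psi\in(G')^{*}$. If $a\neq0$, then $R$ contains $\Ker\alpha\cap\Ker\alpha'\cap\Ker\psi$, which is strongly closed in $G'$. By Proposition \ref{prop:A}, we are in the previous case. If $a=0$, applying $\tau_{G'}$ gives $\psi=0$. So $\alpha'$ vanishes on $P\cap N_{1}$, and $N_{1}$ maps trivially to the almost simple quotient attached to $\alpha'$. The image of $M$ in that quotient therefore normalizes the image of $P$. Hence $\Ker\beta'$ is strongly closed in $M$.
\end{itemize}
This proves the claim. Since the class of $\alpha$ is non-zero, $\beta\notin G^{*}$ and $\alpha|_{R}\neq0$. An element of $N_{G}(P)$ carrying $\chi$ to $-\chi$ would negate both of the independent eigenvectors $\alpha$ and $\beta$. This contradicts the stability of $\alpha|_{R}$. So $(G,H)$ has type C.

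\smallskip
\emph{Step 3.~The case $p=2$.}
If $T$ is $\SL_{2}(2^{f})$ or $\Sz(2^{f})$, then $M=M_{1}$, and (C2) holds. If $T=\PSL_{3}(q)$, then $\ov P$ is semidihedral and $\ov M$ is a Levi complement of $\ov M_{1}$. The character $\alpha$ vanishes on the involutions of $\ov P$, and every element of larger order has a power generating $Z(\ov P)$. So (C2) holds again. Note that $\alpha\notin M_{1}^{*}$, since otherwise (C2) would make $\alpha$ stable on $P$.

We show that $\chi-\alpha\in M_{1}^{*}$. This gives (C3). It also shows that two non-zero elements of $\sS_{N}$ differ by an element of $M_{1}^{*}$, and hence are equal. So $\dim\cB(G)=1$.

Let $O\leq N_{1}$ be the largest normal subgroup of $M_{1}$ with $P\cap O\leq R$, and work in $G':=M_{1}/O$. Let $N'\leq N_{1}/O$ be a minimal normal subgroup of $G'$. If $\#N'>2$, then ($\ast$) holds for $N'$, and Corollary \ref{cor:W} applies to $\alpha-\tau_{G'}(\alpha)$. It gives a quotient of $G'$ as in (C1). The character vanishes on $P\cap N_{1}$, so this is a quotient of $\ov M_{1}$. But the only possible non-abelian composition factor of $\ov M_{1}$ is $\PSL_{2}(q)$ with $q\equiv3\bmod4$, which does not occur in (C1) for $p=2$.

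So $\#N'=2$. By the maximality of $O$, there is only one such $N'$. It is central and is complemented in the Sylow subgroup by the image of $R$. By Gasch\"utz's theorem, it is a direct factor of $G'$. Uniqueness now gives $N'=N_{1}/O$ and $G'\cong N'\times\ov M_{1}$. Hence $\chi=\psi+\theta$, with $\psi\in M_{1}^{*}$ the projection to $N'$ and $\theta\in\ov P^{*}$. The stability of $\alpha|_{R}$ gives
\begin{equation}\label{eq:theta}
\theta(g)=\theta(g')\ \Longrightarrow\ \alpha(g)=\alpha(g')\qquad\text{for $\ov M_{1}$-conjugate $g,g'\in\ov P$.}
\end{equation}

If $T=\PSL_{3}(q)$, then $\ov P^{*}/\ov M_{1}^{*}$ has order $2$. By \eqref{eq:theta}, $\theta\notin\ov M_{1}^{*}$. So $\theta-\alpha\in\ov M_{1}^{*}$.

In the other cases, a generator $t$ of the Cartan subgroup fixes no non-zero character of $\ov P\cap T$. On this group, $\alpha_{t}-\alpha$ is non-zero, and by \eqref{eq:theta} it vanishes on $\Ker(\theta_{t}-\theta)$. So $\alpha_{t}-\alpha=\theta_{t}-\theta$, and $\theta-\alpha$ vanishes on $\ov P\cap T$. Since $\ov M_{1}/(\ov P\cap T)$ has a normal $2$-complement, again $\theta-\alpha\in\ov M_{1}^{*}$.
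\end{proof}

\section{Application to norm one tori}\label{sec:app}

Let $K/k$ be a finite separable extension with Galois closure $\widetilde K/k$. Put $G:=\Gal(\widetilde K/k)$ and $H:=\Gal(\widetilde K/K)$. The character lattice of $T_{K/k}$ is $J_{G/H}$. We use the following facts, which are collected in \cite[\S6]{Oki3}.
\begin{itemize}
\item For any $k$, one has $\Br(X)/\Br(k)\cong H^{1}(k,\Pic(\ov X))\cong\Sha^{2}_{\omega}(G,J_{G/H})$ (\cite{CS}, \cite{BP}).
\item If $k$ is global and $\cD$ is the set of decomposition groups, then $\Sha(K/k)$ is dual to $\Sha^{2}_{\cD}(G,J_{G/H})$ (\cite{Ono} and Poitou--Tate duality).
\item If $k$ is global, there is an exact sequence (\cite{Vos})
\[
0\to A_{k}(T_{K/k})\to H^{1}(k,\Pic(\ov X))^{\vee}\to\Sha(K/k)\to0.
\]
\end{itemize}

\begin{proof}[Proof of Theorems \ref{mth1} and \ref{mth2}]
The group $\Sha^{2}_{\omega}(G,J_{G/H})$ is killed by $d$. For $p\mid d$, Proposition \ref{prop:coh} identifies its $p$-part with $\cB(G)$, and describes the $p$-part of $\Sha^{2}_{\cD}(G,J_{G/H})$ by colours. Sylow subgroups of a decomposition group map onto Sylow subgroups of its image. So Lemma \ref{lem:quot} allows us to pass to the reduction at $p$. Both theorems now follow from Theorem \ref{thm:main} and the facts above. The last assertion of Theorem \ref{mth1} is Proposition \ref{prop:A} (ii).
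\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor}]
Let $(G,H)$ be reduced with $\cB(G)\neq0$. If $G$ is solvable, it has type A. The subgroup $P_{0}\cap O_{p}(G)$ is normal in $G$ and contained in $R$, so it is trivial. Thus $P_{0}$ centralizes $O_{p}(G)$. Since $O_{p'}(G)=1$, the group $O_{p}(G)$ contains its centralizer. Hence $P_{0}=1$ and $P=O_{p}(G)$.

If $(G:H)$ is odd, it suffices to show that Step 2 of the proof of Theorem \ref{thm:main} does not occur. There $\ov H\cap T$ has odd index in $T$ and maps onto $C_{p}$. For $T=\PSL_{3}(q)$, the same is then true of its image in the quotient $\PGL_{2}(q)$ of the parabolic subgroup. This is impossible, because the $2$-Sylow subgroups of $\PGL_{2}(q)$ are self-normalizing for $q$ prime. For $T=\PSL_{2}(q)$, Dickson's list gives $\ov H\cap T=\fA_{4}$, $p=3$ and $q\equiv\pm3\bmod8$. Then $\fA_{4}$ and $N_{T}(\ov P)$ generate $T$, although both lie in $\ov M_{1}$.
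\end{proof}

\end{document}
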